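\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\USC}{\mathrm{USC}}
\newcommand{\LSC}{\mathrm{LSC}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1:} {\em #2}}

\title[Principal eigenvalue of $k$-Hessians on arbitrary domains]{The principal eigenvalue of $k$-Hessian operators on arbitrary bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
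\keywords{principal eigenvalues, minimum principles, strong comparison principles, $k$-Hessian operators, admissible viscosity solutions, general domains}
\subjclass[2020]{35J60, 35J70, 35D40, 35B51, 35P30}

\begin{document}

\begin{abstract}
On strictly $(k-1)$-convex $C^2$ domains of $\R^N$, Birindelli and Payne proved a minimum principle for the $k$-Hessian operator below its generalized principal eigenvalue and, for $k>N/2$, constructed a principal eigenfunction by viscosity methods. We remove the restriction on $k$ and all hypotheses on the boundary. On every bounded domain and for every $1\le k\le N$, we show that the principal eigenvalue is attained and simple, and we determine exactly the spectral parameters for which the minimum principle holds. Simplicity follows from a strong comparison principle for contact sets of positive measure. Existence and the minimum principle are proved for a class of operators which need not be variational or concave. An example shows that simplicity can fail in this class.
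\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $N\ge2$ and $1\le k\le N$. For $X$ in the space $\Ss(N)$ of real symmetric matrices, let $S_k(X)=\sigma_k(\lambda(X))$ be the $k$-th elementary symmetric function of the eigenvalues of $X$. The $k$-Hessian operator $S_k(D^2u)$ is degenerate elliptic when the Hessian is confined to the convex cone
$$
\Sigma_k:=\{X:\ \lambda(X)\in\ov\Gamma_k\},\qquad \Gamma_k:=\{\kappa\in\R^N:\ \sigma_j(\kappa)>0,\ j=1,\dots,k\}.
$$
An upper semicontinuous function with $D^2u\in\Sigma_k$ in the viscosity sense is called {\em $k$-convex}. Given a bounded domain $\Omega\subset\R^N$, let $\Phi_k^-(\Omega)$ be the set of negative $k$-convex functions on $\Omega$ other than the constant $-\infty$. Birindelli and Payne \cite{BP} introduced the number
\begin{equation}\label{lambda1}
\lambda_1^-:=\sup\{\lambda\in\R:\ \exists\,\psi\in\Phi_k^-(\Omega)\text{ with }S_k(D^2\psi)+\lambda\psi|\psi|^{k-1}\ge0\text{ in }\Omega\}.
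\end{equation}
They assumed that $\partial\Omega$ is of class $C^2$ and {\em strictly $(k-1)$-convex}, meaning that its principal curvatures lie in $\Gamma_{k-1}$. They proved that for $\lambda<\lambda_1^-$ the equation
\begin{equation}\label{EV}
S_k(D^2u)+\lambda u|u|^{k-1}=0\quad\text{in }\Omega
\end{equation}
obeys the {\em minimum principle}: admissible supersolutions which are non-negative on $\partial\Omega$ are non-negative in $\Omega$. For $k>N/2$ they also obtained an eigenfunction by an iteration scheme.

The model for \eqref{lambda1} is the linear theory of Berestycki, Nirenberg and Varadhan \cite{BNV}, which requires nothing of $\partial\Omega$. The aim of this paper is to reach the same generality for $S_k$. For {\em every} bounded domain $\Omega$ and {\em every} $k$ we prove the following.
\begin{itemize}
\item[(i)] For $\lambda=\lambda_1^-$, equation \eqref{EV} has a bounded, negative, locally Lipschitz admissible solution $\psi_1$. It tends to zero at each boundary point at which some element of $\Phi_k^-(\Omega)$ does (Theorem \ref{thm:exist}).
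\item[(ii)] Every subsolution in $\Phi_k^-(\Omega)$ of \eqref{EV} with $\lambda=\lambda_1^-$ is a multiple of $\psi_1$. No boundary condition is imposed here. The scheme of \cite{BP} converges uniformly to $\psi_1$, without passing to a subsequence (Theorem \ref{thm:simple}).
\item[(iii)] The minimum principle holds for $\lambda<\lambda_1^-$ and fails for $\lambda>\lambda_1^-$. For $\lambda=\lambda_1^-$ it fails if and only if $\Omega$ is {\em $k$-hyperconvex}, that is, some element of $\Phi_k^-(\Omega)$ tends to zero on all of $\partial\Omega$ (Theorems \ref{thm:MP} and \ref{thm:sharp}).
\end{itemize}
Thus an eigenfunction which vanishes continuously on $\partial\Omega$ exists exactly on $k$-hyperconvex domains, a class containing all bounded convex domains. It is then smooth in $\Omega$ and minimizes the Rayleigh quotient (Corollary \ref{cor:hyper}). On other domains the Dirichlet condition is understood in the sense of Perron's method.

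One motivation given in \cite{BP} for \eqref{lambda1} was a possible extension to non-variational operators such as
\begin{equation}\label{sigma+}
\sigma_k^+(D^2u)=\sup_{\alpha I\le A\le\beta I}\sigma_k(\lambda(AD^2u)),\qquad 0<\alpha\le\beta.
\end{equation}
We prove (i) and the first sentence of (iii) for a class of operators that includes \eqref{sigma+}. Statement (ii) is false in that class: it fails for the operator $\Delta u\,\det D^2u$ on a suitable planar domain (Theorem \ref{thm:example}). We do not decide whether (ii) holds for \eqref{sigma+}.

The eigenvalue problem on smooth strictly $(k-1)$-convex domains was solved by Lions \cite{Li} for $k=N$ and by Wang \cite{Wa94} in general. Later results on smooth domains include the spectral characterization of Le \cite{Le2}, the extension to other concave Hessian operators by Zhang \cite{Zh}, and the smoothness up to a uniformly convex boundary proved by Qiu and Yan \cite{QY}. The results closest to ours are due to Le \cite{Le1} and to Lu and Zeriahi \cite{LZ}. The first treats $k=N$ on arbitrary bounded convex domains. The second treats complex Monge--Amp\`ere and Hessian operators on hyperconvex domains, and contains the analogue of (ii) for subsolutions of finite energy. Both use integration by parts against functions with zero boundary values, which is not available on a general domain. For $1<k<N$ we know of no earlier treatment of \eqref{EV} on general $k$-hyperconvex domains, and for $k\ge2$ of none beyond them. For uniformly elliptic nonlinear operators see \cite{QS}. For degenerate operators, with a different notion of principal eigenvalue, see \cite{BCPR}.

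The proofs have two main ingredients. First, we replace the boundary barriers of \cite{BP} by the argument of \cite{BNV} on sets of small measure. This yields the minimum principle, and it shows that two suitably normalized eigenfunctions are ordered and touch on a set of positive measure. The linear theory would now conclude with the strong maximum principle, but the linearization of $S_k$ along a non-smooth solution is not uniformly elliptic. The second ingredient, Theorem \ref{thm:SCP}, shows that contact on a set of positive measure nevertheless forces equality.

\section{Preliminaries}

Throughout, $\Omega\subset\R^N$ is open, bounded and connected. We write $|E|$ for Lebesgue measure, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\cP$ for the cone of non-negative matrices. The non-negative elements of $L^N(\Omega)$ form the cone $L^N_+$, and the bounded continuous ones form $C_b^+$.

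\subsection{A class of operators containing the $k$-Hessians}

We use the following standard facts, for which see \cite{CNS,Wa09}. The function $S_k^{1/k}$ is concave on $\Sigma_k$ and vanishes on $\partial\Sigma_k$. If $\kappa\in\Gamma_k$ and $\kappa|i$ denotes $\kappa$ with its $i$-th entry deleted, then $\kappa|i\in\Gamma_{k-1}$. With $\sigma_0=1$ and $\sigma_{-1}=0$,
\begin{equation}\label{ident}
\sigma_j(\kappa)=\sigma_j(\kappa|i)+\kappa_i\sigma_{j-1}(\kappa|i),\qquad \sum_i\sigma_{j-1}(\kappa|i)=(N-j+1)\sigma_{j-1}(\kappa).
\end{equation}

\begin{defn}\label{def:pair}
Let $\Sigma\subset\Ss(N)$ be a closed cone with $\Sigma+\cP\subset\Sigma$ and $\Sigma\cap(-\cP)=\{0\}$. Let $F:\Ss(N)\to[0,\infty)$ be continuous, positively homogeneous of degree one, and zero outside $\Sigma$. We call $(F,\Sigma)$ a {\em Hessian pair} if there is $\theta>0$ with the following properties.
\begin{itemize}
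\item[(H1)] $F(X+P)\ge F(X)+\theta(\det P)^{1/N}$ for all $X\in\Sigma$ and $P\in\cP$.
\item[(H2)] If $X\in\Sigma$, $Y\in\Ss(N)$, $b>0$, $e\in\R^N\setminus\{0\}$ and
\begin{equation}\label{couple}
X\xi\cdot\xi-Y\eta\cdot\eta\le-b|\xi-\eta|^2\quad\text{whenever }\xi-\eta\in\R e,
\end{equation}
then $Y-\theta bI\in\Sigma$.
\end{itemize}
\end{defn}

Neither convexity of $\Sigma$ nor concavity of $F$ is required. By (H1), $F$ is non-decreasing on all of $\Ss(N)$.

\begin{lem}\label{lem:pairs}
The following are Hessian pairs.
\begin{itemize}
\item[(a)] $(F_k,\Sigma_k)$, where $F_k:=S_k^{1/k}$ on $\Sigma_k$ and $F_k:=0$ elsewhere.
\item[(b)] $(\max_AF_k^A,\bigcup_A\Sigma_k^A)$ and $(\min_AF_k^A,\bigcap_A\Sigma_k^A)$, where $\alpha I\le A\le\beta I$,
$$F_k^A(X):=F_k(A^{1/2}XA^{1/2})\quad\text{and}\quad\Sigma_k^A:=A^{-1/2}\Sigma_kA^{-1/2}.$$
\item[(c)] For $N=2$, the cone $\cP$ with $F(X):=(\tr X\,\det X)^{1/3}$ on $\cP$.
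\end{itemize}
\end{lem}

The first operator in (b) is the $k$-th root of \eqref{sigma+}, with the supremum restricted to those $A$ for which $\lambda(AD^2u)\in\ov\Gamma_k$.

\begin{proof}
In (a) and (c) the operator is concave and homogeneous on its cone, hence superadditive there. It dominates $(\det P)^{1/N}$ on $\cP$ by Maclaurin's inequality. This gives (H1).

Assume \eqref{couple} with $|e|=1$. The choice $\xi=e$, $\eta=0$ gives $s:=-Xe\cdot e\ge b$. In particular (H2) is vacuous in case (c). In case (a), put $\Pi=I-e\otimes e$ and $R=I-2e\otimes e$. The choice $\xi=\Pi\eta$ gives $Y\ge\Pi X\Pi$. By convexity, $\Sigma_k$ contains
$$\tfrac12(X+RXR)=\Pi X\Pi-s\,e\otimes e.$$
Write the eigenvalues of this matrix as $(-s,\kappa')$. For $0<\veps<s/N$ consider
$$\kappa(t)=(t-s,\kappa')+(\veps-t/N)(1,\dots,1),\qquad0\le t\le s.$$
Then $\kappa(0)\in\Gamma_k$ and $\kappa_1(t)<0$. As long as $\kappa(t)\in\Gamma_k$, \eqref{ident} gives $\sigma_{k-1}(\kappa)\le\sigma_{k-1}(\kappa|1)$, and so
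$$\frac{d}{dt}\sigma_k(\kappa)=\sigma_{k-1}(\kappa|1)-\frac{N-k+1}{N}\sigma_{k-1}(\kappa)\ge0.$$
Hence the path never reaches $\partial\Gamma_k$. Taking $t=s$ and $\veps\to0$ we obtain $\Pi X\Pi-\frac sNI\in\Sigma_k$. Therefore $Y-\frac bNI\in\Sigma_k$.

For (b), each $(F_k^A,\Sigma_k^A)$ satisfies (H1) with $\theta=\alpha$. If $X,Y$ satisfy \eqref{couple}, then so do $A^{1/2}XA^{1/2}$ and $A^{1/2}YA^{1/2}$, with $A^{-1/2}e$ and $\alpha b$ in place of $e$ and $b$. Since $I\ge A/\beta$, (H2) holds with $\theta=\alpha/(N\beta)$. These constants do not depend on $A$, and $A$ ranges over a compact set, so all the requirements pass to the maximum and the minimum.
\end{proof}

From now on $(F,\Sigma)$ is a Hessian pair.

\subsection{Admissible viscosity solutions}

A $C^2$ function $\varphi$ is an upper (lower) test function for $u$ at $x$ if $u(x)$ is finite and $u-\varphi$ has a local maximum (minimum) at $x$.

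\begin{defn}
Let $f:\Omega\to[0,\infty]$. A function $v\in\USC(\Omega)$ satisfies $F(D^2v)\ge f$ if each upper test function at each $x\in\Omega$ has $D^2\varphi(x)\in\Sigma$ and $F(D^2\varphi(x))\ge f(x)$. A function $u\in\LSC(\Omega)$ satisfies $F(D^2u)\le f$ if each lower test function has $F(D^2\varphi(x))\le f(x)$. A solution of $F(D^2u)=f$ is a continuous function with both properties.
\end{defn}

Thus $F(D^2v)\ge0$ expresses the constraint $D^2v\in\Sigma$. Let $\Phi^-(\Omega)$ be the set of negative, almost everywhere finite functions with this property. Since $k$-convex functions are subharmonic, $\Phi^-(\Omega)=\Phi_k^-(\Omega)$ when $\Sigma=\Sigma_k$.

The usual stability under maxima, upper envelopes and locally uniform limits \cite{CIL} holds because $\Sigma$ is closed and $F$ is continuous. We also use the following {\em gluing property}. If $F(D^2v)\ge f$ in $\Omega$, and $\hat v\ge v$ is upper semicontinuous, satisfies the same inequality in an open subset $D$, and equals $v$ outside $D$, then $F(D^2\hat v)\ge f$ in $\Omega$. Indeed, an upper test function for $\hat v$ at a point outside $D$ is one for $v$.

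For $\mu\in\R$, a {\em supersolution of $F(D^2u)+\mu u=0$} is a lower semicontinuous function whose lower test functions satisfy $D^2\varphi(x)\notin\Sigma$ or $F(D^2\varphi(x))+\mu u(x)\le0$. For $F=F_k$ and $\lambda=\mu|\mu|^{k-1}$, these are exactly the $\Sigma_k$-admissible supersolutions of \eqref{EV} in the sense of \cite{BP}.

\begin{rem}\label{rem:trunc}
At a maximum point of a function, every lower test function has $D^2\varphi\le0$, hence $F(D^2\varphi)=0$. Consequently, if $u$ is a supersolution of $F(D^2u)+\mu u=0$, then $w=\min(u,0)$ satisfies $F(D^2w)\le\mu^+|w|$, where $\mu^+=\max(\mu,0)$.
\end{rem}

\section{Comparison and maximum principles}

We begin with three standard facts.

\begin{prop}\label{prop:basic}
Let $f\in C(\Omega)$ be non-negative.
\begin{itemize}
\item[(a)] If $v\le0$ and $F(D^2v)\ge0$ in $\Omega$, then $v<0$ or $v\equiv0$.
\item[(b)] If $v\in\USC(\ov\Omega)$ and $u\in\LSC(\ov\Omega)$ satisfy $F(D^2v)\ge f$ and $F(D^2u)\le f$ in $\Omega$, and $v\le u$ on $\partial\Omega$, then $v\le u$ in $\Omega$.
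\item[(c)] For a ball $B\Subset\Omega$ and $\varphi\in C(\partial B)$, there is a unique solution $u\in C(\ov B)$ of $F(D^2u)=f$ with $u=\varphi$ on $\partial B$. It depends continuously on $(f,\varphi)$ in the uniform norms.
\end{itemize}
\end{prop}

\begin{proof}
(a) Since $\Sigma$ is a closed cone meeting $-\cP$ only at $0$, there is $m>2$ with $I-m\,e\otimes e\notin\Sigma$ for all unit vectors $e$. If the assertion fails, there is a ball $B_r(z)\Subset\Omega$ on which $v<0$ and whose boundary contains a zero $y$ of $v$. The function $h=r^{2-m}-|x-z|^{2-m}$ has $D^2h\notin\Sigma$ for $x\ne z$. For small $\veps>0$ we have $v\le\veps h$ on the boundary of the annulus $r/2<|x-z|<r$, hence in the annulus. Also $v\le0\le\veps h$ outside $B_r(z)$. So $\veps h$ is an upper test function at $y$, which is impossible.

(b) Let $\ov\Omega\subset B_R(0)$. By (H1), $v_\veps=v+\frac{\veps}{2\theta}(|x|^2-R^2)$ satisfies $F(D^2v_\veps)\ge f+\veps$. Suppose that $\max(v_\veps-u)>0$. Doubling variables \cite[Section 3]{CIL} gives points $x_n,y_n$ with a common limit in $\Omega$ and matrices $X_n\le Y_n$ such that $f(x_n)+\veps\le F(X_n)\le F(Y_n)\le f(y_n)$. This contradicts the continuity of $f$. Now let $\veps\to0$.

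(c) Uniqueness and continuous dependence follow from (b) and the same quadratic perturbation. If $B=B_r(z)$ and $\varphi$ is smooth on $\ov B$, then $\varphi\pm M(|x-z|^2-r^2)$ are a subsolution and a supersolution for large $M$. Perron's method \cite[Section 4]{CIL} applies, since test functions with $F>f\ge0$ automatically have Hessian in $\Sigma$. General $\varphi$ is treated by uniform approximation.
\end{proof}

We will twice use the theorem of Caffarelli, Nirenberg and Spruck \cite{CNS}: on a ball $B$, the Dirichlet problem for $S_k(D^2u)=g$, with $g\in C^\infty(\ov B)$ positive and smooth boundary data, has a solution $u\in C^\infty(\ov B)$ with $\lambda(D^2u)\in\Gamma_k$.

The first application is a form of the Aleksandrov estimate. Fix a ball $B_0\supset\ov\Omega$.

\begin{lem}\label{lem:ABP}
There is $C_0=C_0(N,\theta,B_0)$ with the following property. Let $f:\Omega\to[0,\infty]$ be lower semicontinuous, let $F(D^2v)\ge f$ in $\Omega$, and let $g\in C_b^+$. Then there is a convex function $\phi$ on $B_0$ such that
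$$-C_0\|(g-f)^+\|_N\le\phi\le0\qquad\text{and}\qquad F(D^2(v+\phi))\ge g\quad\text{in }\Omega.$$
\end{lem}

\begin{proof}
The function $h=(g-f)^+$ is bounded and upper semicontinuous in $\Omega$. Let $K_n\subset\Omega$ be increasing compact sets whose interiors cover $\Omega$. Since $h\mathbf 1_{K_n}$ is upper semicontinuous on $\ov B_0$, it has a smooth positive majorant $h_n$ with $\|h_n\|_{L^N(B_0)}\le\|h\|_N+1/n$. Let $\phi_n$ be the smooth convex solution of
$$\theta(\det D^2\phi_n)^{1/N}=h_n\ \text{ in }B_0,\qquad\phi_n=0\ \text{ on }\partial B_0.$$
Aleksandrov's maximum principle \cite[Section 9.1]{GT} gives $0\le-\phi_n\le C_0\|h_n\|_{L^N(B_0)}$. By (H1), $F(D^2(v+\phi_n))\ge f+h_n\ge g$ in the interior of $K_n$. A subsequence of the bounded convex functions $\phi_n$ converges locally uniformly in $B_0$, and its limit has the required properties.
\end{proof}

The second application is specific to $S_k$.

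\begin{thm}\label{thm:SCP}
Let $f\in C(\Omega)$ be positive. Let $v\in\USC(\Omega)$ and $u\in\LSC(\Omega)$ satisfy $F_k(D^2v)\ge f$, $F_k(D^2u)\le f$ and $v\le u$ in $\Omega$. If $|\{u=v\}|>0$, then $u\equiv v$.
\end{thm}

\begin{rem}
The proof uses Moser's logarithmic test function, as in Trudinger's theory of non-uniformly elliptic equations \cite{Tr}, and the local bounds on Hessian integrals of Trudinger and Wang \cite{TW}. The point is that the linearized coefficient matrix and its inverse are both locally bounded in $L^1$. For the Monge--Amp\`ere equation, a related unique continuation theorem was obtained from partial regularity by Mooney \cite{Mo}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:SCP}]
Write $S_m^{ij}=\partial S_m/\partial X_{ij}$, and sum over repeated indices.

\step{1}{Let $U$ be smooth on a ball $B$, with $\lambda(D^2U)\in\Gamma_k$ and $|U|\le M$. Let $a=(S_k^{ij}(D^2U))$, and let $K\subset B$ be compact. Then}
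\begin{equation}\label{abounds}
a\ge\frac{S_k(D^2U)}{\Delta U}\,I\qquad\text{and}\qquad\int_K(\tr a+\Delta U)\le C(N,K,B,M).
\end{equation}

With $\kappa=\lambda(D^2U)$, the eigenvalues of $a$ are $\sigma_{k-1}(\kappa|i)$. The first inequality is trivial for $k=1$. For $k\ge2$, \eqref{ident} gives
$$\sigma_1(\kappa)\sigma_{k-1}(\kappa|i)-\sigma_k(\kappa)=\sigma_1(\kappa|i)\sigma_{k-1}(\kappa|i)-\sigma_k(\kappa|i).$$
The right side is non-negative. Indeed $\kappa|i\in\Gamma_{k-1}$, so Newton's inequalities give $\sigma_k/\sigma_{k-1}\le\sigma_{k-1}/\sigma_{k-2}\le\dots\le\sigma_1$ at $\kappa|i$.

For $1\le m\le k$, the matrix $(S_m^{ij}(D^2U))$ is positive and divergence free \cite{Wa09}, with trace $(N-m+1)S_{m-1}(D^2U)$. So for $0\le\zeta\in C_c^\infty(B)$,
$$m\int\zeta\,S_m(D^2U)=\int\zeta\,S_m^{ij}U_{ij}=\int U\,S_m^{ij}\zeta_{ij}\le C(N,\zeta)M\int_{\operatorname{supp}\zeta}S_{m-1}(D^2U).$$
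Induction on $m$ bounds the integrals of all these $S_m(D^2U)$ over compact subsets. This proves the second inequality.

\step{2}{Let $B\Subset\Omega$ be a ball, and let $u_1\le u_2$ in $C(\ov B)$ be solutions of $F_k(D^2u_i)=f$ which agree on a set of positive measure. Then $u_1\equiv u_2$.}

Approximate $f$ uniformly on $\ov B$ by smooth functions $f_n\ge c>0$. Approximate the boundary values of $u_1,u_2$ uniformly by ordered smooth functions. The corresponding smooth solutions of $F_k=f_n$ satisfy $u_{1,n}\le u_{2,n}$ and converge uniformly to $u_1,u_2$, by Proposition \ref{prop:basic}.

Put $w=u_{2,n}-u_{1,n}\ge0$ and $a=(S_k^{ij}(D^2u_{2,n}))$. Since $F_k$ is concave on $\Sigma_k$ and takes the same value at the two Hessians,
$$\operatorname{div}(aDw)=\tr(aD^2w)\le0.$$
Let $B'\Subset B$ be a ball, let $\zeta\in C_c^\infty(B)$ equal $1$ on $B'$, and put $\ell=\log(w+\veps)$ with $\veps>0$. Multiplying by $\zeta^2/(w+\veps)$ and integrating by parts gives $\int\zeta^2aD\ell\cdot D\ell\le2\int\zeta\,aD\ell\cdot D\zeta$. By the Cauchy--Schwarz inequality and \eqref{abounds},
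$$\int\zeta^2aD\ell\cdot D\ell\le4\int aD\zeta\cdot D\zeta\le C.$$
Using \eqref{abounds} again,
$$\int_{B'}|D\ell|\le\Big(\int_{B'}aD\ell\cdot D\ell\Big)^{1/2}\Big(\int_{B'}\frac{\Delta u_{2,n}}{f_n^k}\Big)^{1/2}\le C,$$
where $C$ is independent of $n$ and $\veps$. Apply Poincar\'e's inequality and let $n\to\infty$. For $W=u_2-u_1$ we get
$$\int_{B'}\int_{B'}\Big|\log\frac{W(x)+\veps}{W(y)+\veps}\Big|\,dx\,dy\le C\qquad\text{for all }\veps>0.$$
If $W\not\equiv0$, we can choose $B'$ so that $\{W=0\}$ and $\{W>0\}$ both meet $B'$ in sets of positive measure. The left side then tends to infinity as $\veps\to0$, a contradiction.

\step{3}{The general case.}

Let $E=\{u=v\}$. Let $G$ be the set of points of $\Omega$ all of whose neighborhoods meet $E$ in positive measure. It is non-empty and relatively closed. Take $x\in G$ and $B=B_r(x)\Subset\Omega$, and suppose that $v(y)<u(y)$ for some $y\in\partial B$.

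By Hahn's insertion theorem there is a continuous function between $v$ and $u$ on $\partial B$. Adding or subtracting a small bump at $y$, we obtain continuous functions with $v\le\varphi_1\le\varphi_2\le u$ on $\partial B$ and $\varphi_1(y)<\varphi_2(y)$. The solutions of $F_k=f$ with these boundary values satisfy $v\le u_1\le u_2\le u$ in $B$. They agree on $E\cap B$ and differ at $y$, contradicting Step 2.

So $E$ contains every punctured ball in $\Omega$ centered at a point of $G$. Hence $G$ is open, $G=\Omega$, and $E=\Omega$.
\end{proof}

\section{Interior and boundary estimates}

The compactness that we need comes from an interior estimate, proved by the method of Ishii and Lions \cite{IL}. For $S_k$ we claim no novelty for it, in view of the gradient estimates with rough data in \cite{He,LMZ}. A related use of the doubling inequality for other degenerate operators appears in \cite{CF}.

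\begin{prop}\label{prop:Lip}
Let $u\in C(B_r)$ be bounded, with $F(D^2u)\ge0$ and $F(D^2u)\le M$. Then
$$|u(x)-u(y)|\le C(\theta)\big(r^{-1}\sup|u|+rM\big)|x-y|\qquad\text{for }x,y\in B_{r/4}.$$
\end{prop}

\begin{proof}
By scaling let $r=1$. We may assume $K:=8\sup|u|>0$. Fix $z\in B_{1/4}$, put $\omega(t)=t-t^2/2$, and suppose that
$$\Psi(x,y)=u(x)-u(y)-L\omega(|x-y|)-K|x-z|^2-K|y-z|^2$$
has a positive maximum on $\ov B_{1/2}(z)\times\ov B_{1/2}(z)$. It is attained at an interior point with $e:=x-y\ne0$. The Hessian $Q$ of $L\omega(|\cdot|)$ at $e$ satisfies $Qe=-Le$. The theorem on sums \cite[Theorem 3.2]{CIL}, with parameter $1/(4L)$, gives matrices $X,Y$ such that $X+2KI\in\Sigma$, $F(Y-2KI)\le M$ and
$$X\xi\cdot\xi-Y\eta\cdot\eta\le\Big(Q+\frac{Q^2}{2L}\Big)(\xi-\eta)\cdot(\xi-\eta)\qquad\text{for all }\xi,\eta.$$
For $\xi-\eta\in\R e$ the right side equals $-\frac L2|\xi-\eta|^2$. Since $|\xi|^2\le2|\xi-\eta|^2+2|\eta|^2$, the matrices $X+2KI$ and $Y+4KI$ satisfy \eqref{couple} with $b=L/2-4K$. Take $L=C(\theta)(K+M)$ so large that $\theta(\theta b-6K)>M$. By (H2), $Y+(4K-\theta b)I\in\Sigma$, and then (H1) gives $F(Y-2KI)\ge\theta(\theta b-6K)>M$. This contradiction shows that $\Psi\le0$. Taking $y=z$ completes the proof.
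\end{proof}

For $f\in C_b^+$ define the Perron solution with zero boundary data by
\begin{equation}\label{T}
Tf=T_\Omega f:=\sup\{v\in\USC(\Omega):\ v\le0\ \text{and}\ F(D^2v)\ge f\text{ in }\Omega\}.
\end{equation}
The map $T$ is positively homogeneous and order reversing, and $T0=0$. By restriction,
\begin{equation}\label{restrict}
T_\Omega f\le T_{\Omega'}f\quad\text{in }\Omega'\qquad\text{whenever }\Omega'\subset\Omega.
\end{equation}

\begin{prop}\label{prop:T}
The map $T$ has the following properties.
\begin{itemize}
\item[(a)] $Tf$ is a bounded, locally Lipschitz solution of $F(D^2u)=f$. If $(f_n)$ is uniformly bounded in $C_b^+$, then a subsequence of $(Tf_n)$ converges locally uniformly and in $L^N(\Omega)$.
\item[(b)] $T$ extends to a positively homogeneous, order reversing map from $L^N_+$ to the bounded continuous functions, with $\|Tf-Tg\|_\infty\le C_0\|f-g\|_N$.
\item[(c)] If $v\le0$ and $F(D^2v)\ge f$, where $f:\Omega\to[0,\infty]$ is lower semicontinuous, then
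\begin{equation}\label{key}
v\le Tg+C_0\|(g-f)^+\|_N\qquad\text{for all }g\in L^N_+.
\end{equation}
\item[(d)] If $u\in\LSC(\ov\Omega)$, $u\ge0$ on $\partial\Omega$ and $F(D^2u)\le g$, where $g\ge0$ is bounded and upper semicontinuous, then $u\ge Tg$.
\end{itemize}
The same constant $C_0$ serves for all subdomains of $\Omega$.
\end{prop}

\begin{proof}
(a) Let $\ov\Omega\subset B_R(0)$ and $q=(|x|^2-R^2)/(2\theta)$. Then $\|f\|_\infty q$ competes in \eqref{T}, so $u=Tf$ is bounded by $C\|f\|_\infty$. The upper semicontinuous envelope of $u$ also competes, and hence equals $u$.

Given a ball $B\Subset\Omega$, take continuous $\varphi_n\le0$ decreasing to $u$ on $\partial B$. Let $u_n$ solve $F(D^2u_n)=f$ in $B$ with these data. Then $u\le u_{n+1}\le u_n\le0$. By Proposition \ref{prop:Lip}, the limit $\hat u$ is a locally Lipschitz solution in $B$. It is upper semicontinuous on $\ov B$ and equals $u$ on $\partial B$. By the gluing property and maximality, $\hat u=u$ in $B$. The compactness follows from Proposition \ref{prop:Lip} and dominated convergence.

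(b), (c) For $g\in C_b^+$, the function $v+\phi$ of Lemma \ref{lem:ABP} competes for $Tg$, which gives \eqref{key}. Taking $v=Tf$ yields the estimate in (b) on $C_b^+$. Both statements extend to $L^N_+$ by density.

(d) Take $g_n\in C_b^+$ decreasing to $g$. Extended by zero, $Tg_n$ belongs to $\USC(\ov\Omega)$. So $u\ge Tg_n$ by Proposition \ref{prop:basic}(b), and $Tg_n\to Tg$ by (b).
\end{proof}

Call $y\in\partial\Omega$ {\em regular} if some $b\in\Phi^-(\Omega)$ tends to $0$ at $y$.

\begin{prop}\label{prop:bdry}
If $y$ is regular and $f\in C_b^+$, then $Tf(x)\to0$ as $x\to y$.
\end{prop}

\begin{proof}
It suffices to treat $f=1$. Given $\veps>0$, choose an open set $D\Subset\Omega$ with $C_0|\Omega\setminus D|^{1/N}\le\veps$. With $q$ as above, choose $M>0$ so that $Mb<q$ on $\ov D$. Then $v=\max(q,Mb)$ satisfies $F(D^2v)\ge\mathbf 1_D$. By \eqref{key}, $Mb-\veps\le T1\le0$.
\end{proof}

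In particular, for $\Sigma=\Sigma_k$, the domain is $k$-hyperconvex if and only if all of its boundary points are regular. Convex domains are examples, with affine $b$.

\begin{rem}
On a strictly $(k-1)$-convex $C^2$ domain, the solution of $S_k(D^2u)=1$ with zero boundary values is bounded below by $-Cd$, where $d=\operatorname{dist}(\cdot,\partial\Omega)$; see \cite[Sections 4 and 6]{BP}. So such a domain is $k$-hyperconvex, and $|Tf|\le C\|f\|_\infty d$. Use this bound when $|x-y|\ge d(x)/4$, and Proposition \ref{prop:Lip} in $B_{d(x)}(x)$ otherwise. It follows that $Tf$ is Lipschitz on $\ov\Omega$ for every $k$. This replaces the H\"older exponent $2-N/k$ of \cite{BP}.
\end{rem}

\section{The principal eigenvalue and the minimum principle}

\begin{defn}\label{def:mu1}
The {\em principal eigenvalue} of $(F,\Sigma)$ in $\Omega$ is
$$\mu_1=\mu_1(\Omega):=\sup\{\mu\ge0:\ \exists\,v\in\Phi^-(\Omega)\text{ with }F(D^2v)\ge\mu|v|\text{ in }\Omega\}.$$
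A {\em principal eigenfunction} is a bounded, continuous, negative function $\psi$ with $\psi=T(\mu_1|\psi|)$.
\end{defn}

The choice $v=|x|^2-R^2$ shows that $\mu_1>0$. By restriction, $\mu_1(\Omega)\le\mu_1(\Omega')$ if $\Omega'\subset\Omega$. For $F=F_k$ we have $\lambda_1^-=\mu_1^k$.

The next lemma takes the place of the Hopf lemma and the boundary barriers in \cite{BP}.

\begin{lem}\label{lem:slide}
Let $0\le\mu\le\nu$. Let $u\le0$ be bounded and measurable, with $u\not\equiv0$ and $u\ge T(\mu|u|)$ everywhere in $\Omega$. Let $v\in\Phi^-(\Omega)$ satisfy $F(D^2v)\ge\nu|v|$. Then $\nu=\mu>0$, and there is $t>0$ such that
$$tv\le u\ \text{ in }\Omega\qquad\text{and}\qquad|\{tv=u\}|\ge(C_0\mu)^{-N}.$$
\end{lem}

\begin{proof}
Since $T0=0$, we must have $\mu>0$ and $|\{u<0\}|>0$. For $s>0$, apply \eqref{key} to $sv$ with $g=\mu|u|$. This gives
\begin{equation}\label{slide}
sv-u\le C_0\|(\mu|u|-\nu s|v|)^+\|_N\le C_0\mu\|(sv-u)^+\|_N.
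\end{equation}
Let $E_s=\{sv>u\}$ and $m_s=\sup(sv-u)^+<\infty$. By \eqref{slide}, $m_s\le C_0\mu\,m_s|E_s|^{1/N}$. Hence
\begin{equation}\label{dich}
E_s=\emptyset\qquad\text{or}\qquad|E_s|\ge(C_0\mu)^{-N}.
\end{equation}
The sets $E_s$ decrease as $s$ increases, and their intersection is empty because $v<0$ and $u$ is bounded. So $E_s=\emptyset$ for large $s$. Let $t=\inf\{s>0:E_s=\emptyset\}$. There is a point at which $u<0$ and $v$ is finite, so $t>0$. Clearly $tv\le u$.

For $s=t\mu/\nu$ we have $\mu|u|\le\nu s|v|$, so the middle term of \eqref{slide} vanishes and $E_s=\emptyset$. Thus $s\ge t$, which forces $\nu=\mu$. Finally, $\bigcap_{s<t}E_s\subset\{tv=u\}$, and the measure bound follows from \eqref{dich}.
\end{proof}

In particular, for bounded measurable $u\le0$,
\begin{equation}\label{refined}
0\le\mu<\mu_1\quad\text{and}\quad u\ge T(\mu|u|)\qquad\Longrightarrow\qquad u\equiv0.
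\end{equation}
This shows that $\mu_1<\infty$. Indeed, let $f\in C_b^+$ be non-zero with compact support. Then $u=Tf$ is negative, so $f\le\mu|u|$ for some finite $\mu$. Hence $u\ge T(\mu|u|)$, and $\mu_1\le\mu$.

\begin{thm}\label{thm:MP}
Let $\Omega$ be any bounded domain and let $\mu<\mu_1$. If $u\in\LSC(\ov\Omega)$ is a supersolution of $F(D^2u)+\mu u=0$ in $\Omega$, then
\begin{equation}\label{MP}
u\ge0\ \text{ on }\partial\Omega\qquad\Longrightarrow\qquad u\ge0\ \text{ in }\Omega.
\end{equation}
\end{thm}

\begin{proof}
The function $w=\min(u,0)$ is bounded, lower semicontinuous, and zero on $\partial\Omega$. By Remark \ref{rem:trunc} and Proposition \ref{prop:T}(d), $w\ge T(\mu^+|w|)$. Since $\mu^+<\mu_1$, \eqref{refined} gives $w\equiv0$.
\end{proof}

\section{Existence and uniqueness of the principal eigenfunction}

We follow the scheme of \cite{BP}, which goes back to \cite{Li,BD}, solving each Dirichlet problem with $T$. Fix $p\ge1$ and put $g_\mu(t)=(1+\mu^p|t|^p)^{1/p}$. For $F=F_k$ and $p=k$, the equation $F(D^2v)=g_\mu(v)$ is the auxiliary equation $S_k(D^2v)=1+\lambda|v|^k$ of \cite{BP}.

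\begin{thm}\label{thm:exist}
Let $\Omega$ be any bounded domain. For $0<\mu<\mu_1$, the iterates $u_0=0$, $u_{n+1}=T(g_\mu(u_n))$ converge uniformly to a bounded function $v_\mu=T(g_\mu(v_\mu))$. Every sequence $\nu_n\nearrow\mu_1$ has a subsequence along which $v_{\nu_n}/\|v_{\nu_n}\|_\infty$ converges uniformly in $\Omega$ to a principal eigenfunction $\psi_1$. This function is locally Lipschitz, solves $F(D^2\psi_1)=\mu_1|\psi_1|$, and tends to zero at every regular boundary point.
\end{thm}

\begin{proof}
The map $u\mapsto T(g_\mu(u))$ preserves order on non-positive functions, so the $u_n$ decrease.

\step{1}{The iterates converge.}

Suppose that $m_n=\|u_n\|_\infty\to\infty$, and put $w_n=u_n/m_n$. Then $w_n=Tf_n$ with
$$f_n=g_\mu(u_{n-1})/m_n\le1/m_n+\mu|w_n|.$$
By Proposition \ref{prop:T}(a), a subsequence of $(w_n)$ converges locally uniformly and in $L^N$ to a bounded function $w\le0$. By Proposition \ref{prop:T}(b),
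$$w_n\ge T(1/m_n+\mu|w_n|)\qquad\text{and}\qquad1\le C_0\|1/m_n+\mu|w_n|\|_N.$$
In the limit, $w\ge T(\mu|w|)$ and $w\not\equiv0$, which contradicts \eqref{refined}. So $(u_n)$ is bounded and converges in $L^N$. By Proposition \ref{prop:T}(b) it converges uniformly, and the limit satisfies $v_\mu=T(g_\mu(v_\mu))$.

\step{2}{Passage to the limit in the spectral parameter.}

The function $v_\mu$ is negative by Proposition \ref{prop:basic}(a), and
$$F(D^2v_\mu)\ge(\|v_\mu\|_\infty^{-p}+\mu^p)^{1/p}|v_\mu|.$$
The definition of $\mu_1$ gives $\|v_\mu\|_\infty^{-p}\le\mu_1^p-\mu^p$. Hence $\|v_{\nu_n}\|_\infty\to\infty$. The normalized functions $z_n=v_{\nu_n}/\|v_{\nu_n}\|_\infty$ satisfy
$$z_n=T\big((\|v_{\nu_n}\|_\infty^{-p}+\nu_n^p|z_n|^p)^{1/p}\big).$$
A subsequence converges locally uniformly and in $L^N$ to some $\psi_1$. The arguments of $T$ then converge in $L^N$ to $\mu_1|\psi_1|$. So the convergence of $z_n$ is uniform, $\|\psi_1\|_\infty=1$ and $\psi_1=T(\mu_1|\psi_1|)$. The remaining assertions follow from Propositions \ref{prop:basic}(a), \ref{prop:T}(a) and \ref{prop:bdry}.
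\end{proof}

For the $k$-Hessian, Theorem \ref{thm:SCP} gives uniqueness in a strong form.

\begin{thm}\label{thm:simple}
Let $F=F_k$ with $1\le k\le N$, and let $\Omega$ be any bounded domain. If $v\in\Phi_k^-(\Omega)$ satisfies
$$S_k(D^2v)+\lambda_1^-v|v|^{k-1}\ge0\quad\text{in }\Omega,$$
then $v$ is a positive multiple of $\psi_1$. In particular, the principal eigenfunction is unique up to a positive factor, and $v_\mu/\|v_\mu\|_\infty\to\psi_1$ uniformly in $\Omega$ as $\mu\nearrow\mu_1$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:slide} with $u=\psi_1$ and $\mu=\nu=\mu_1$. It gives $t>0$ such that $tv\le\psi_1$, with equality on a set of positive measure. The function $f=\mu_1|\psi_1|$ is continuous and positive. We have $F_k(D^2\psi_1)=f$ and $F_k(D^2(tv))\ge\mu_1|tv|\ge f$. So $tv\equiv\psi_1$ by Theorem \ref{thm:SCP}. All the subsequential limits in Theorem \ref{thm:exist} therefore coincide.
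\end{proof}

To show that Theorem \ref{thm:MP} is sharp, we first approximate $\Omega$ from inside.

\begin{lem}\label{lem:exhaust}
Let $\Omega_j\Subset\Omega$ be increasing domains with union $\Omega$, and let $w_j$ be a principal eigenfunction of $\Omega_j$ with $\sup|w_j|=1$. Then $\mu_1(\Omega_j)\searrow\mu_1(\Omega)$. A subsequence of $(w_j)$ converges locally uniformly to a negative solution of $F(D^2w)=\mu_1(\Omega)|w|$.
\end{lem}

\begin{proof}
The numbers $\mu_1(\Omega_j)$ decrease to some $\nu\ge\mu_1(\Omega)$. Extend $w_j$ by zero. By Proposition \ref{prop:Lip}, a subsequence converges locally uniformly in $\Omega$, hence in $L^N$, to a solution $w\le0$ of $F(D^2w)=\nu|w|$. Since $1\le C_0\mu_1(\Omega_1)\|w_j\|_N$, we have $w\not\equiv0$. Thus $w\in\Phi^-(\Omega)$ and $\nu\le\mu_1(\Omega)$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $\Omega$ be any bounded domain.
\begin{itemize}
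\item[(a)] For every $\mu>\mu_1$ the minimum principle \eqref{MP} fails.
\item[(b)] For $F=F_k$ and $\mu=\mu_1$, it fails if and only if $\Omega$ is $k$-hyperconvex. Every supersolution violating it is a positive multiple of $\psi_1$ in $\Omega$.
\end{itemize}
\end{thm}

\begin{proof}
(a) By Lemma \ref{lem:exhaust} there is a domain $D\Subset\Omega$ with $\nu:=\mu_1(D)<\mu$. Let $w$ be a principal eigenfunction of $D$, and let $u$ be the lower semicontinuous envelope of its extension by zero. Then $u=0$ on $\partial\Omega$ and $u<0$ in $D$. It suffices to show that $F(D^2u)\le\nu|u|$ in $\Omega$. This holds in $D$, and by Remark \ref{rem:trunc} it holds where $u=0$.

Let $y\in\partial D$ with $u(y)<0$. Suppose that a lower test function at $y$ has $F(D^2\varphi(y))>\nu|u(y)|$. We may assume that $\varphi(y)=u(y)$ and that the contact is strict. Since $|u|$ is upper semicontinuous, there are a small ball $B$ centered at $y$ and $\delta>0$ such that
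$$F(D^2\varphi)>\nu|u|\ \text{ and }\ \varphi+\delta<0\ \text{ in }B,\qquad\varphi+\delta<u\ \text{ on }\partial B.$$
Replace $w$ by $\max(w,\varphi+\delta)$ in $D\cap B$. By the gluing property, the resulting function competes for $T_D(\nu|w|)=w$. Hence $\varphi+\delta\le w$ in $D\cap B$. This is impossible, because $u(y)=\liminf_{D\ni x\to y}w(x)$.

(b) If $\Omega$ is $k$-hyperconvex, then $\psi_1$, extended by zero, is continuous on $\ov\Omega$ and violates \eqref{MP}. Conversely, let $u$ violate \eqref{MP} and put $w=\min(u,0)$. As in the proof of Theorem \ref{thm:MP}, $w\ge T(\mu_1|w|)$. Lemma \ref{lem:slide} with $v=\psi_1$ gives $t\psi_1\le w$, with equality on a set of positive measure. Since $F_k(D^2w)\le\mu_1|w|\le\mu_1|t\psi_1|$, Theorem \ref{thm:SCP} gives $w=t\psi_1$. Hence $u=t\psi_1$ in $\Omega$. As $u\in\LSC(\ov\Omega)$ is non-negative on $\partial\Omega$, the function $\psi_1$ tends to zero at every boundary point.
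\end{proof}

We now return to the classical problem. The case $k=1$ being well known, let $k\ge2$. We will use two published results.
\begin{itemize}
\item[(W)] (Wang \cite{Wa94}; see also \cite{Wa09}.) On a smooth bounded strictly $(k-1)$-convex domain $D$, equation \eqref{EV} has, for some $\lambda>0$, a negative $k$-convex solution in $C^\infty(D)\cap C^{1,1}(\ov D)$ vanishing on $\partial D$. For this $\lambda$, one has $\int_D|w|S_k(D^2w)\ge\lambda\int_D|w|^{k+1}$ whenever $w\in C^2(\ov D)$, $\lambda(D^2w)\in\Gamma_k$ and $w=0$ on $\partial D$.
\item[(CW)] (Chou and Wang \cite[Theorem 4.1]{CW}.) Let $w\in C^4(\ov D)$ be a $k$-convex solution of $S_k(D^2w)=g(w)$ in a bounded domain $D$, equal to a constant $c$ on $\partial D$. Suppose that $g$ is $C^{1,1}$ and $g\ge g_0>0$ on the range of $w$. Then $(c-w)^4|D^2w|\le C$, where $C$ depends only on $N$, $k$, $g_0$, $\|g\|_{C^{1,1}}$ and $\sup(|w|+|Dw|)$.
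\end{itemize}

\begin{cor}\label{cor:hyper}
Equation \eqref{EV} has a non-zero admissible solution $u\in C(\ov\Omega)$ with $u=0$ on $\partial\Omega$ if and only if $\Omega$ is $k$-hyperconvex and $\lambda=\lambda_1^-$. In that case $u$ is a positive multiple of $\psi_1$, it belongs to $C^\infty(\Omega)$, and
$$\lambda_1^-=\min\frac{\int_\Omega|w|\,S_k(D^2w)\,dx}{\int_\Omega|w|^{k+1}\,dx},$$
where the minimum is over all non-zero $k$-convex $w\in C^2(\Omega)\cap C(\ov\Omega)$ vanishing on $\partial\Omega$.
\end{cor}

\begin{proof}
Such a solution $u$ is negative by Proposition \ref{prop:basic}. So $\Omega$ is $k$-hyperconvex and $\lambda\le\lambda_1^-$, while Theorem \ref{thm:MP} gives $\lambda\ge\lambda_1^-$. The converse and the uniqueness follow from Theorems \ref{thm:exist} and \ref{thm:simple}. In particular, the eigenpair in (W) is the principal one.

\step{1}{Approximation by smooth domains.}

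We use a known construction; compare \cite{Ge}. Let $w\in C(\ov\Omega)\cap\Phi_k^-(\Omega)$ vanish on $\partial\Omega$, and let $\tau>0$ be small. Mollification preserves $k$-convexity \cite[Lemma 2.3]{TW}. So for small $\veps$, the function $w_\veps=w*\rho_\veps+\veps|x|^2$ is smooth near $\{w\le-\tau/2\}$ and has $\lambda(D^2w_\veps)\in\Gamma_k$. By Sard's theorem choose regular values $c_\veps\to-\tau$, and put
$$D_\veps=\{w<-\tau/2\}\cap\{w_\veps<c_\veps\}.$$
For small $\veps$, the components of $D_\veps$ are smooth domains on whose boundary $w_\veps=c_\veps$. They are strictly $(k-1)$-convex, because the restriction of $D^2w_\veps$ to a hyperplane has eigenvalues in $\Gamma_{k-1}$. Every compact subset of $\{w<-\tau\}$ lies in $D_\veps$ for small $\veps$. Hence $\Omega$ is an increasing union of smooth strictly $(k-1)$-convex domains $\Omega_j\Subset\Omega$.

\step{2}{Smoothness.}

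By (W), the normalized principal eigenfunctions $w_j$ of $\Omega_j$ are smooth. By Lemma \ref{lem:exhaust} and Theorem \ref{thm:simple}, a subsequence converges locally uniformly to a positive multiple of $\psi_1$. By \eqref{restrict}, $w_j\ge\mu_1(\Omega_1)T_\Omega1$. So for fixed $\tau>0$ the sets $\{w_j<-\tau\}$ lie in a compact subset of $\Omega$ independent of $j$. Proposition \ref{prop:Lip} bounds $|Dw_j|$ there for large $j$. Applying (CW) on the components of these sets bounds $D^2w_j$ locally uniformly in $\Omega$. The concave equations $F_k(D^2w_j)=\mu_1(\Omega_j)|w_j|$ are then locally uniformly elliptic, by \eqref{abounds}. The Evans--Krylov and Schauder estimates \cite{GT} give $\psi_1\in C^\infty(\Omega)$.

\step{3}{The Rayleigh quotient.}

The quotient equals $\lambda_1^-$ at $\psi_1$. For any competitor $w$, apply (W) to $w_\veps-c_\veps$ on each component of $D_\veps$. The eigenvalue of each component is at least $\lambda_1^-$. Summing and letting $\veps\to0$ gives
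$$\int_\Omega(|w|-\tau)^+S_k(D^2w)\ge\lambda_1^-\int_\Omega\big((|w|-\tau)^+\big)^{k+1}.$$
Now let $\tau\to0$ and use monotone convergence.
\end{proof}

\section{A principal eigenvalue which is not simple}

The divergence structure of $S_k$ entered Theorem \ref{thm:simple} only through Theorem \ref{thm:SCP}. The following example shows that it cannot be replaced by concavity and rotation invariance.

\begin{thm}\label{thm:example}
Let $N=2$ and let $F(D^2u)=(\Delta u\,\det D^2u)^{1/3}$, as in Lemma \ref{lem:pairs}(c). There is a bounded domain on which $F$ has two principal eigenfunctions that are not proportional.
\end{thm}

\begin{proof}
Here $\Sigma=\cP$, so subsolutions are locally convex. Denote points by $(x,y)$, and consider the notched rectangle
$$Z=\big((-3,3)\times(-2,2)\big)\setminus\big([-1,1]\times[0,2)\big).$$
Let $\mu=\mu_1(Z)$, and let $\psi$ be a principal eigenfunction of $Z$ with $\sup|\psi|=1$. We will join two copies of $Z$ by a thin neck without changing the eigenvalue.

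The construction uses the function of Pogorelov type $E=\mu|y|^{4/3}(x^2+29)$. For $|x|\le2$ and $y\ne0$,
$$\det D^2E=\tfrac89\mu^2|y|^{2/3}(29-7x^2)\ge\tfrac89\mu^2|y|^{2/3},\qquad\Delta E\ge\tfrac{116}9\mu|y|^{-2/3}.$$
So $D^2E>0$ and $F(D^2E)\ge\mu$ there. The last inequality persists, in the viscosity sense, when a convex function is added to $E$.

\step{1}{Extend $\psi$ across the bottom of the notch.}

The function $\psi$ is bounded and convex on $(-3,3)\times(-2,0)$. So $h(x)=\lim_{y\nearrow0}\psi(x,y)$ exists and is convex on $(-3,3)$, and the convergence is uniform for $|x|\le2$. For $1<|x|<3$ we have $h(x)=\psi(x,0)<0$. By convexity, $-1\le h<0$ on $[-2,2]$.

On $R=(-2,2)\times(-1,0)$, the function $b=h(x)+My+E$ satisfies $F(D^2b)\ge\mu\ge\mu|\psi|$. For large $M$ we have $b<0$ in $R$ and $b\le\psi$ on $\partial R\cap Z$. Indeed, on the top side $b=\psi$, on the vertical sides $\psi$ is Lipschitz, and on the bottom side $\psi$ is bounded. By the gluing property and the maximality of $\psi=T_Z(\mu|\psi|)$, we get $b\le\psi$ in $R$. In particular
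\begin{equation}\label{edge}
\psi(x,y)\ge h(x)+My\quad\text{in }R.
\end{equation}

For $|x|<1$ and $y\ge0$ put $V=h(x)+2My+E$. This extends $\psi$ continuously across the segment $(-1,1)\times\{0\}$. The extension has no upper test function at a point of the segment, since such a function would have $\varphi_y\ge2M$ and, by \eqref{edge}, $\varphi_y\le M$. Where $y>0$ and $V<0$ we have $|V|\le1$, and hence $F(D^2V)\ge\mu|V|$.

\step{2}{Construct the domain and two subsolutions.}

Let $\iota(x,y)=(8-x,y)$ and $Z'=\iota(Z)$. Use polar coordinates $(x,y)=(4-r\cos\vartheta,r\sin\vartheta)$, and put
$$U=\{|r-4|<\delta,\ 0\le\vartheta\le\pi\},\qquad\Omega=Z\cup U\cup Z'.$$
Since $4-\sqrt{12}<1$, for small $\delta$ the neck $U$ leaves the two notches without touching their sides. The set $\Omega$ is a bounded domain.

Choose a small $\vartheta_0>0$ such that $V<0$ on the arc $\{r=4,\ 0\le\vartheta\le\vartheta_0\}$. For $s\in\{1,2\}$, define $V_s=V$ for $\vartheta\le\vartheta_0$ and $V_s=sV\circ\iota$ for $\vartheta\ge\pi-\vartheta_0$. Choose a smooth negative function $P(\vartheta)$ on $[0,\pi]$ such that, at $r=4$ and for both values of $s$,
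\begin{equation}\label{cross}
P<V_s\ \text{ at }\vartheta=0,\pi,\qquad P>V_s\ \text{ at }\vartheta=\vartheta_0,\pi-\vartheta_0.
\end{equation}
Let $Q=P(\vartheta)+A(r-4)+A(r-4)^2$. At $r=4$, its Hessian in the polar frame is
$$\begin{pmatrix}2A&-P'/16\\-P'/16&A/4+P''/16\end{pmatrix}.$$
For large $A$ this matrix is positive definite and $F(D^2Q)>\mu|Q|$. Now take $\delta$ so small that these properties hold throughout $U$, that $Q$ and $V_s$ are negative, and that \eqref{cross} holds with $Q$ in place of $P$ on the four cross sections.

Define $v_s$ to be $\psi$ in $Z$, $s\psi\circ\iota$ in $Z'$, $\max(V_s,Q)$ in the two end sectors of $U$, and $Q$ in the middle sector. It is bounded, continuous and negative, and $F(D^2v_s)\ge\mu|v_s|$ in $\Omega$. Thus $\mu_1(\Omega)\ge\mu$. Since $Z\subset\Omega$, we conclude that $\mu_1(\Omega)=\mu$.

\step{3}{Pass from subsolutions to eigenfunctions.}

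Put $w_0=v_s$ and $w_{n+1}=T_\Omega(\mu|w_n|)$. Then $w_1\ge w_0$, so the sequence increases. If $w_n=\psi$ in $Z$, then \eqref{restrict} gives
$$\psi\le w_{n+1}\le T_Z(\mu|\psi|)=\psi\quad\text{in }Z.$$
So $w_n=\psi$ in $Z$ for all $n$, and likewise $w_n=s\psi\circ\iota$ in $Z'$. By Propositions \ref{prop:T}(b) and \ref{prop:basic}(a), the limit is a principal eigenfunction of $\Omega$. The limits for $s=1$ and $s=2$ agree in $Z$ and differ in $Z'$, so they are not proportional.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCPR} H. Berestycki, I. Capuzzo Dolcetta, A. Porretta and L. Rossi, {\em Maximum principle and generalized principal eigenvalue for degenerate elliptic operators}, J. Math. Pures Appl. 103 (2015), 1276--1293.

\bibitem{BNV} H. Berestycki, L. Nirenberg and S. R. S. Varadhan, {\em The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. 47 (1994), 47--92.

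\bibitem{BD} I. Birindelli and F. Demengel, {\em Eigenvalue, maximum principle and regularity for fully non linear homogeneous operators}, Commun. Pure Appl. Anal. 6 (2007), 335--366.

\bibitem{BP} I. Birindelli and K. R. Payne, {\em Principal eigenvalues for $k$-Hessian operators by maximum principle methods}, arXiv:1912.09226.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, {\em The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.

\bibitem{CF} E. Caneti and F. Ferrari, {\em Interior Lipschitz estimates for a class of degenerate elliptic equations}, arXiv:2612.08925.

\bibitem{CW} K.-S. Chou and X.-J. Wang, {\em A variational theory of the Hessian equation}, Comm. Pure Appl. Math. 54 (2001), 1029--1064.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, {\em User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

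\bibitem{Ge} J. L. Gehring, {\em The Hessian equation on nonsmooth $k$-convex domains or in the presence of subsolutions}, arXiv:2607.21755.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{He} R. He, {\em Gradient estimates for Hessian equations with measure data}, arXiv:2610.38846.

\bibitem{IL} H. Ishii and P.-L. Lions, {\em Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{Le1} N. Q. Le, {\em The eigenvalue problem for the Monge--Amp\`ere operator on general bounded convex domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 18 (2018), 1519--1559.

\bibitem{Le2} N. Q. Le, {\em A spectral characterization and an approximation scheme for the Hessian eigenvalue}, arXiv:2012.07670.

\bibitem{Li} P.-L. Lions, {\em Two remarks on Monge--Amp\`ere equations}, Ann. Mat. Pura Appl. 142 (1985), 263--275.

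\bibitem{LMZ} H. Liu, S. Ma and S. Zang, {\em Gradient potential estimates for $k$-Hessian equations}, arXiv:2611.08184.

\bibitem{LZ} C. H. Lu and A. Zeriahi, {\em A new approach to the Monge--Amp\`ere eigenvalue problem}, arXiv:2507.18409.

\bibitem{Mo} C. Mooney, {\em Partial regularity for singular solutions to the Monge--Amp\`ere equation}, Comm. Pure Appl. Math. 68 (2015), 1066--1084.

\bibitem{QY} G. Qiu and J. Yan, {\em Boundary regularity of $k$-Hessian eigenfunctions}, arXiv:2610.31445.

\bibitem{QS} A. Quaas and B. Sirakov, {\em Principal eigenvalues and the Dirichlet problem for fully nonlinear elliptic operators}, Adv. Math. 218 (2008), 105--135.

\bibitem{Tr} N. S. Trudinger, {\em On the regularity of generalized solutions of linear, non-uniformly elliptic equations}, Arch. Rational Mech. Anal. 42 (1971), 50--62.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, {\em Hessian measures II}, Ann. of Math. 150 (1999), 579--604.

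\bibitem{Wa94} X.-J. Wang, {\em A class of fully nonlinear elliptic equations and related functionals}, Indiana Univ. Math. J. 43 (1994), 25--54.

\bibitem{Wa09} X.-J. Wang, {\em The $k$-Hessian equation}, in Geometric Analysis and PDEs, Lecture Notes in Math. 1977, Springer, 2009, 177--252.

\bibitem{Zh} J. Zhang, {\em The Dirichlet eigenvalue problems for some concave elliptic Hessian operators}, arXiv:2510.16748.

\end{thebibliography}

\end{document}
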